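# The $k^{3/2}$ law for higher-order spacing distributions in the three non-Hermitian universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rout and Bhosale found numerically that the distance from a complex eigenvalue to its $k$-th neighbor is well fitted by a generalized Wigner-Dyson distribution, with an index $\beta'(k)$ that depends on the symmetry class. We derive this behavior at large $k$ for the Gaussian ensembles of classes $AI^\dagger$, $A$ and $AII^\dagger$. The spacing is asymptotically normal, and the Wigner-Dyson form becomes exact if and only if $\beta'(k)\sim c\,k^{3/2}$. The three constants are obtained in closed form and equal $2.800$, $3.545$ and $4.219$ to three decimals. The main step is a central limit theorem for eigenvalue counts that needs no determinantal structure. The mean and variance of the counts are computed from the known density and pair correlation.

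## I. Introduction

Local eigenvalue statistics are a standard test of quantum chaos. For open systems, the reference statistics come from non-Hermitian random matrices [1]. Three bulk universality classes have been identified [2]. They are represented by complex matrices ($A$, or GinUE), complex symmetric matrices ($AI^\dagger$) and complex self-dual matrices ($AII^\dagger$).

The higher-order spacing distribution (HOSD) is the law of the distance from an eigenvalue to its $k$-th nearest neighbor. Rout and Bhosale [3] fitted it by the unit-mean density

$$P(s,\beta')=A_{\beta'}\,s^{\beta'}e^{-C_{\beta'}s^2}.\tag{1}$$

They reported good fits for $k>3$ and tabulated a different sequence $\beta'(k)$ for each class. Their study leaves open why Eq. (1) works, how $\beta'$ grows, and whether the classes remain distinct at large $k$.

In class $A$, the eigenvalue moduli are distributed as independent variables [4]. Gaussian fluctuations of disc counts, and hence of ordered moduli, follow from this [5,6]. The perimeter law for the number variance has recently been extended to matrices with independent, identically distributed entries [7].

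No such independence is known in the other two classes. Their joint eigenvalue densities contain many-body interactions [8], and have led to finite-size formulas for spacings and spacing ratios [8,9]. Their large-size density and pair correlation are also known [10,11]. A spacing distribution, however, depends on correlations of all orders. We know of no earlier limit law for spacings or counts in $AI^\dagger$ or $AII^\dagger$, and we obtain both here.

Section II states the result and reduces it to two propositions, which are proved in the Supplementary Material. Section III compares it with the fits of Ref. [3]. Section IV discusses its scope.

## II. HOSD in the classes $A$, $AI^\dagger$ and $AII^\dagger$

### A. Ensembles and main result

Let $\beta=1,2,4$ label $AI^\dagger$, $A$, $AII^\dagger$, and put $\theta=\beta/2$. The matrix $X$ has density proportional to $e^{-\operatorname{Tr}XX^\dagger}$ and has $N$ distinct eigenvalues. For $\beta=4$ the trace is halved and each degenerate pair is counted once.

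As in Ref. [9], we condition on an eigenvalue at the origin, which is a regular bulk point of these ensembles. Let $s_k$ be the distance to its $k$-th neighbor. The limit $N\to\infty$ is always taken first.

We use the following result of Chen, Xiao, Liu and Ryu [10], rewritten in terms of the Hermitian form factor. In the variable $\omega=z/\sqrt\theta$, the bulk correlation functions tend to

$$R_1=\frac1\pi,\qquad \pi^2R_2=1+\frac{d^2}{dx^2}\Big[x^2\!\int_0^\infty\!\big(F_\beta(\tau)-1\big)e^{-x\tau}d\tau\Big],\quad x=|\omega_1-\omega_2|^2.\tag{2}$$

Here $F_\beta$ is the GOE, GUE or GSE form factor [12]. Thus $F_2=\min(\tau,1)$ and

$$F_1=\begin{cases}2\tau-\tau\ln(1+2\tau),&\tau\le1,\\ 2-\tau\ln\frac{2\tau+1}{2\tau-1},&\tau\ge1,\end{cases}\qquad F_4=\begin{cases}\frac\tau2-\frac\tau4\ln|1-\tau|,&\tau\le2,\\ 1,&\tau\ge2.\end{cases}$$

For $\beta=2$, Eq. (2) is Ginibre's formula $1-e^{-x}$. For $\beta=1,4$ it was derived from the replica $\sigma$-model, and we take it as given. It is used only for the limiting means and variances of bounded, compactly supported linear statistics.

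**Theorem.** Let $\Phi_0$ be the standard normal distribution function. Then

$$\lim_{k\to\infty}\limsup_{N\to\infty}\sup_y\Big|\Pr\big(s_k^2/\theta\le k+y\,\sigma_\beta k^{1/4}\big)-\Phi_0(y)\Big|=0,\tag{3}$$

where

$$\sigma_\beta^2=\frac{I_\beta}{4\sqrt\pi},\qquad I_\beta=\int_0^\infty F_\beta(\tau)\,\tau^{-3/2}d\tau .$$

The Kolmogorov distance between the law of $s_k/\sqrt{\theta k}$ and $P(s,\beta'(k))$ tends to zero if and only if

$$\beta'(k)/k^{3/2}\to c_\beta=8\sqrt\pi/I_\beta .\tag{4}$$

| Class | $I_\beta$ | $c_\beta$ |
|---|---|---|
| $AI^\dagger$ | $12-\sqrt2\,\pi-2\sqrt2\ln(1+\sqrt2)$ | 2.800 |
| $A$ | $4$ | 3.545 |
| $AII^\dagger$ | $3\sqrt2-\ln(1+\sqrt2)$ | 4.219 |

### B. A common recursion for the three classes

Take independent standard complex Gaussians $g_{ij}$ and independent $b_j>0$ with $b_j^2\sim\mathrm{Gamma}(\theta j)$. Put $x_0=1$ and

$$b_{j+1}x_{j+1}(z)=z\,x_j(z)+G_j(z),\qquad G_j(z)=\sum_{i\le j}g_{ij}x_i(z).\tag{5}$$

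Then $x_N$ is proportional to the characteristic polynomial of the Hessenberg matrix $H$ with entries $-g_{ij}$ for $i\le j$ and subdiagonal $b_1,\dots,b_{N-1}$. Krishnapur and Virág [13] used this recursion for Ginibre matrices.

**Lemma 1.** The zeros of $x_N$ have the same law as the eigenvalues of $X$.

The proof uses the ground state of Polychronakos's matrix model [14], its twisted radial Laplacian [15], and a commutator formula of Heckman [16].

*Proof.* Write $X=\sum\zeta_aE_a$ in an orthonormal basis of the Hermitian matrices of the class. The $\zeta_a$ are independent standard complex Gaussians. On symmetric polynomials of the eigenvalues, $\nabla^2=\sum\partial_{\zeta_a}^2$ acts as

$$\mathcal L_\theta=\sum_i\partial_i^2+2\theta\sum_{i<j}\frac{\partial_i-\partial_j}{z_i-z_j}.$$

Suppose a polynomial $\Omega$ satisfies $\nabla^2(q\Omega)=(\mathcal L_\theta q)\Omega$ for every symmetric $q$. Let $p,q$ be real symmetric polynomials, homogeneous of degree $n$. Gaussian integration by parts and the identity $p(\partial)=(\operatorname{ad}\tfrac12\nabla^2)^np/n!$ give

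$$\frac{\mathbb E[\bar p\,q\,|\Omega|^2]}{\mathbb E|\Omega|^2}=\frac1{n!}\big[(\operatorname{ad}\tfrac12\mathcal L_\theta)^np\big]q .\tag{6}$$

Different degrees are orthogonal by rotation invariance. The choice $\Omega=1$ gives all mixed moments of the characteristic polynomial of $X$.

Now let $\theta$ be a positive integer, $Y$ a GinUE matrix and $v$ an independent Gaussian vector. Take

$$\Omega=\det(v,Yv,\dots,Y^{N-1}v)^{\theta-1}.$$

Any polynomial that transforms like $\Omega$ under $GL_N$ is a polynomial multiple of $\Omega$, as one sees in the basis $v,Yv,\dots$. Since $\nabla^2$ preserves this transformation law and lowers the degree, $\nabla^2\Omega=0$.

Moving $Y$ along $\nabla q$ leaves its eigenvectors fixed. At fixed eigenvectors, $\Omega$ is proportional to $\prod_{i<j}(z_i-z_j)^{\theta-1}$. Hence $\nabla^2(q\Omega)=(\mathcal L_1q)\Omega+2\nabla q\cdot\nabla\Omega=(\mathcal L_\theta q)\Omega$, and Eq. (6) applies.

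Hessenberg reduction of $Y$ starting from $v$, followed by index reversal and transposition, gives $H$ with $b_j^2\sim\mathrm{Gamma}(j)$. The determinant above has modulus $|v|^N\prod b_j^{\,j}$. The weight $|\Omega|^2$ therefore changes the Gamma parameters to $\theta j$, so $H$ has the moments (6). Only even powers of the $b_j$ survive the average over the phases of the $g_{ij}$. Both sides are thus polynomials in $\theta$, and the identity extends to $\theta=1/2$.

Finally, each of $X$ and $H$ is a bounded random matrix times the square root of an independent Gamma variable. After absorbing a Beta factor, we may take the same Gamma law for both. The characteristic polynomials of the bounded factors then have equal moments, hence equal laws. ∎

### C. Number variance

Let $n(R)$ count the eigenvalues with $|z|\le R$. Its limiting mean is $R^2/\theta$. Since $(x^2e^{-\tau x})''=\tau^{-2}(\partial\bar\partial)^2e^{-\tau|\omega|^2}$, Eq. (2) gives the structure factor

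$$\mathcal S(q)=\frac{q^4}{16}\int_0^\infty F_\beta(\tau)\,\tau^{-3}e^{-q^2/4\tau}d\tau\le C\min(1,q^2).$$

With $r=R/\sqrt\theta$, the large-argument form of the Bessel function yields

$$\operatorname{Var}n(R)=2r^2\!\int_0^\infty\!\mathcal S(q)J_1(qr)^2\frac{dq}q\sim\frac{2r}\pi\int_0^\infty\!\frac{\mathcal S(q)}{q^2}dq=\sigma_\beta^2\,r.\tag{7}$$

The integrals $I_\beta$ become elementary after the substitution $\tau=t^2$. For $\beta=1$, the range $\tau<1$ contributes $8-2\ln3-2\sqrt2\arctan\sqrt2$. The remaining range contributes

$$4+2\ln3+2\sqrt2\arctan\sqrt2-\sqrt2\pi-2\sqrt2\ln(1+\sqrt2).$$

For $\beta=4$, the ranges below and above $2$ contribute $2\sqrt2-\ln(1+\sqrt2)$ and $\sqrt2$.

### D. From counts to spacings

Let $\mu_\pm$ be the uniform probability measures on circles of radii $r_-<r_+$. Define

$$S=\int\ln|x_N|^2d\nu,\qquad \nu=\frac{\mu_+-\mu_-}{\ln(r_+^2/r_-^2)}.\tag{8}$$

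By Jensen's formula, $S$ counts eigenvalues with a weight that falls from $1$ at $r_-$ to $0$ at $r_+$. Take $r_\pm=R\pm1/\ln R$. Since $\mathcal S$ is bounded, $\operatorname{Var}(n(R)-S)=O(R/\ln R)$.

**Proposition 1.** If $\operatorname{Var}S/R\to v<\infty$, then $(S-\mathbb ES)/\sqrt R$ converges in law to a centered normal variable of variance $v$.

This holds for every $\theta>0$ and does not use Eq. (2). Together with Eq. (7), it shows that $(n(R)-r^2)/(\sigma_\beta\sqrt r)$ is asymptotically standard normal.

**Proposition 2.** This limit is unchanged by conditioning on an eigenvalue at the origin.

*Proof of the theorem.* The event $s_k\le R$ is the event $n(R)\ge k+1$. Choosing $r^2=k+y\sigma_\beta k^{1/4}$ gives Eq. (3). Thus $s_k/\sqrt{\theta k}-1$ is asymptotically normal with variance $\sigma_\beta^2/(4k^{3/2})$.

Under Eq. (1), $C_{\beta'}s^2$ is Gamma distributed with shape $(\beta'+1)/2$. For large $\beta'$, therefore, $s-1$ is asymptotically normal with variance $1/(2\beta')$. The two laws merge exactly when these variances are asymptotically equal, which is Eq. (4). ∎

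## III. Application to the fitted indices

Equation (4) gives $c_1/c_2=0.790$ and $c_4/c_2=1.190$. At $k=15$, Table I of Ref. [3] has $177/225=0.787$ and $267/225=1.187$. The values reported there for the non-Hermitian Sachdev-Ye-Kitaev model give $0.787$ and $1.191$.

The indices themselves have visible corrections at such small $k$. Two *heuristic* adjustments, which are not part of the theorem, account for most of them. We replace $k$ by $k+\frac12$ to allow for the reference eigenvalue. We also subtract the rounding variance $1/12$, in analogy with the Hermitian relation of Ref. [17]. This gives

$$\beta'(k)\approx\frac{2(k+\frac12)^2}{\sigma_\beta^2\sqrt{k+\frac12}-\frac1{12}}.\tag{9}$$

The table compares Eq. (9), which has no fitted parameter, with the values of Ref. [3] in parentheses.

| $k$ | $AI^\dagger$ | $A$ | $AII^\dagger$ |
|---|---|---|---|
| 5 | 38.0 (38) | 48.8 (48) | 58.8 (59) |
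| 10 | 98.8 (100) | 126.4 (126) | 151.8 (150) |
| 15 | 176.1 (177) | 224.8 (225) | 269.5 (267) |

Away from the real axis, GinOE and GinSE have the same bulk limit as GinUE [18]. So do products of a fixed number of GinUE matrices away from the origin [19]. The constant $c_2=2\sqrt\pi$ applies to all of them.

## IV. Discussion and Conclusion

The Wigner-Dyson fit succeeds at large $k$ because both it and the true HOSD become Gaussian. The exponent $3/2$ reflects the perimeter law: a disc holding $k$ eigenvalues has number variance of order $\sqrt k$. The coefficient of that variance is an integral of the Hermitian form factor, so the three classes stay distinct as $k\to\infty$.

For $AI^\dagger$ and $AII^\dagger$, the theorem rests on the replica result (2) and concerns the center of the spectrum of the Gaussian ensembles. We have not treated other bulk points or the Sachdev-Ye-Kitaev model. A rate of convergence and the exact corrections to Eq. (4) also remain open.

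---

# Supplementary Material

The eigenvalues near $|z|=R$ are governed by the steps of Eq. (5) with $\theta j\approx R^2$ and by the last step. During these steps, distant points of the circle are driven by almost orthogonal Gaussian variables. Cipolloni, Erdős and Schröder [20] used a related mechanism to decorrelate singular values.

## SI. Notation and conventions

Let $R\to\infty$, with $N$ sufficiently large in terms of $R$. Put

$$\ell=\ln R,\quad \ell_j=\ln j,\quad \Lambda=R^{1/100},\quad L=\Lambda^{1/20},\quad \Delta_j=\theta j-R^2 .$$

With $j(s)=\lfloor(R^2+sR)/\theta\rfloor$, define

$$j_0=j(-L^2),\qquad j_1=j(-L),\qquad j_2=j(L),\qquad j_3=j(\Lambda).$$

Points $z,z'$ lie within distance $1$ of the circle of radius $R$. We write $d=|z-z'|$, $u=z\bar z'$ and

$$P_j=x_j(z)\overline{x_j(z')},\qquad K_j(z,z')=\sum_{i\le j}P_i,\qquad K_j(z)=K_j(z,z)=\|x(z)\|_j^2,$$

$$Q_j=\sqrt{K_j(z)K_j(z')},\qquad \rho_j=\frac{K_j(z,z')}{Q_j},\qquad y_j=\frac{|x_j(z)|^2}{K_j(z)},\qquad a_j=|z|^2y_j .$$

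Let $\mathcal F_j$ contain the randomness used up to $x_j$, and let $\mathbb E_j$ be the conditional expectation. Given $\mathcal F_j$, the field $\xi_j(z)=G_j(z)/\sqrt{K_j(z)}$ is standard complex Gaussian with correlation $\rho_j$.

*Negligible* means smaller than every negative power of $R$. Bounds on random quantities hold, for fixed points and simultaneously in $j$, outside an event of negligible probability. We use three standard devices.

1. **Truncation.** We have $|\xi_j|\le\max(\ell,\ell_j)$. For $j>j_0$ we condition on $|b_j^2-\theta j|\le\sqrt j\,\ell_j$, which is a negligible change. Then $m_j=1/\mathbb E b_{j+1}^{-2}=\theta j+O(1)$.

2. **Martingale bounds.** Martingale sums are bounded by Azuma's inequality, at the cost of a logarithm. When the bound on the quadratic variation is random, we take a union over its polynomially many dyadic ranges.

3. **Moments.** For $j\le R^4$, all moments of $\ln|x_j|$ and $\ln K_j$ are polynomial in $R$. For larger $j$, $\ln(K_{j+1}/K_j)=|\xi_j|^2/(\theta j)+O(R^Cj^{-3/2})$ in every $L^p$. So $\ln K_j-\theta^{-1}\ln j$ has polynomial moments uniformly in $j$. Since $\int d\nu=0$, exceptional events and exceptional sets of points contribute negligibly to the moments and integrals below.

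We also use a *modified chain* with a deterministic past. Set $\tilde x_i=(z/\sqrt{\theta j_0})^i$ for all integers $i\le j_0$. Continue by Eq. (5) with the same noise, adding independent $g_{ij}$ for $i<0$. Before $j_0$, this chain obeys Eq. (5) with $G=0$ and $b^2=\theta j_0$.

## SII. Estimates for the recursion

### A. Early steps

**Lemma S1.** For both chains and $i<j\le j_1$, with $n=j-i$,

$$\frac{|x_j|^2}{|x_i|^2}\ge e^{-C\ell\sqrt{n/R}-C\ell^2n/R}\prod_{l=i+1}^{j}\frac{|z|^2}{b_l^2}\ge\frac12e^{cnL/R}.\tag{S1}$$

Moreover, $\int\ln|x_{j_1}|^2d\nu-j_1$ is negligible.

*Proof.* After a phase rotation of $\xi_j$, one step multiplies $|x_j|^2$ by $|z|^2b_{j+1}^{-2}|1+\xi_j/\sqrt{a_j}|^2$. As long as $a_j\ge R$, the inequality $\ln|1+\zeta|^2\ge2\operatorname{Re}\zeta-C|\zeta|^2$ for small $\zeta$ and Azuma's inequality give the first bound. The second follows from $b_l^2\le|z|^2(1-cL/R)$. Summing over $i$ gives $a_j\gtrsim LR$, so the condition $a_j\ge R$ persists by induction.

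The function $z^{-j_1}x_{j_1}$ is analytic for $|z|\ge R-1$, including at infinity. The circle average of its log-modulus squared is therefore at least its value at infinity. The expected excess is $\sum_j\mathbb E\,E_1(a_j)$, summed over the random steps, because

$$\mathbb E\ln|1+\xi/\sqrt a|^2=E_1(a)=\int_a^\infty e^{-t}\,dt/t .$$

This sum is negligible, which proves the last claim. ∎

### B. The critical window

**Lemma S2.** For the modified chain and $j_0\le j\le j_2$, we have $a_j\lesssim L^2\ell^2R$ and $|\rho_j|\lesssim L^2\ell^2/(1+d)$.

*Proof.* Multiply Eq. (5) at $z$ by its conjugate at $z'$ and sum over the steps. With primes denoting values at $z'$,

$$(R^2-u)K_j(z,z')+uP_j=\sum_{i\le j}(R^2-b_i^2)P_i+\sum_{j_0\le i<j}\big(zx_i\overline{G'_i}+\overline{z'x'_i}\,G_i+G_i\overline{G'_i}\big).$$

The first sum is $O(L^2RQ_j)$. The two martingale terms are $O(\ell RQ_j)$. The last term has $O(L^2R)$ summands, each $O(\ell^2Q_j)$.

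Taking $z=z'$ bounds $a_j$, and hence $uP_j$ in general. The bound on $\rho_j$ follows from $|R^2-u|\ge R(cd-C)$. ∎

### C. Late steps

Define the deterministic factors

$$\Pi_{ij}(u)=\prod_{l=i}^{j-1}\Big(1+\frac1{\theta l-u}\Big),\qquad \pi_{ij}=\frac{\Pi_{ij}(u)}{\sqrt{\Pi_{ij}(|z|^2)\,\Pi_{ij}(|z'|^2)}} .$$

For $i\ge j_2$ we have $|\pi_{ij}|\le1$, because $\ln[1+1/(\theta l-e^t)]$ is convex in $t$.

**Lemma S3.** Consider any solution of Eq. (5) with nonzero $\mathcal F_{j_1}$-measurable initial data. Then $y_j\lesssim\ell_j^2/\Delta_j$ for $j\ge j_2$. For $i=j(s)$ with $s\in\{L,\Lambda\}$, and all $j\ge i$,

$$K_j(z)=K_i(z)\,\Pi_{ij}(|z|^2)\,[1+O(\ell^C/s)],\tag{S2}$$

$$\rho_j=\pi_{ij}\rho_i+O\Big(\frac{\ell^C|\rho_i|}s+\frac{\ell^C}{s+d}\Big).\tag{S3}$$

*Proof.* Condition on the $b$'s and iterate Eq. (5) backwards for $\lceil\ell_j^2j/\Delta_j\rceil$ steps. Each factor $|z|/b$ is at most $1-c\Delta_j/j$. The initial term is thus at most $e^{-c\ell_j^2}\sqrt{K_j}$, and the noise has quadratic variation $O(K_j/\Delta_j)$. This bounds $y_j$.

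Next, put

$$\hat K_j=K_j(z,z')+\frac{uP_j}{\theta j-u},\qquad \epsilon_j^2=\frac{j}{\Delta_j|\theta j-u|^2}.$$

Using $\mathbb E_jP_{j+1}=(uP_j+K_j(z,z'))/m_j$ and the bound on $y_j$, we find

$$\hat K_{j+1}=\Big(1+\frac1{\theta j-u}\Big)\hat K_j+O(\ell_j^2\epsilon_j^2Q_j)+\mathcal M_j ,\tag{S4}$$

where $\mathcal M_j$ is a martingale difference of size $O(\ell_j^3\epsilon_jQ_j)$. Since $|\theta j-u|\gtrsim\Delta_j+Rd$,

$$\sum_{j\ge i}\ell_j^6\epsilon_j^2\lesssim\frac{\ell^C}{(s+d)^2},\qquad |\hat K_j-K_j(z,z')|\lesssim\frac{\ell^2Q_j}{s(s+d)} .$$

For $z=z'$, take logarithms in Eq. (S4) and sum. This gives Eq. (S2).

For $z\ne z'$, solve Eq. (S4) linearly and divide by $Q_j$, using Eq. (S2). The errors acquire the deterministic weights $\pi_{l+1,j}$, so Azuma's inequality gives Eq. (S3). Uniformity for $j\le R^3$ follows from a union bound. For larger $j$, write $\pi_{lj}=\pi_{l\infty}/\pi_{j\infty}$ with $\pi_{j\infty}=1+O(R^2/j)$, and use the maximal inequality. ∎

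Lemmas S2 and S3 show that the modified chain satisfies

$$|\rho_j|\lesssim\frac{L^3}{1+d},\qquad a_j\lesssim L^3R\qquad\text{for all }j\ge j_0.\tag{S5}$$

### D. Loss of memory

**Lemma S4.** With $\lambda=x_{j_1}(z)/\tilde x_{j_1}(z)$, we have $\|x-\lambda\tilde x\|_j\le e^{-L}\|\lambda\tilde x\|_j$ for all $j\ge j_1$.

*Proof.* Put $p_j=\|x_j\tilde x-\tilde x_jx\|_j^2$ and $q_j=\sum_{i\le j}p_i$. Equation (5) gives $\mathbb E_jp_{j+1}=(|z|^2p_j+2q_j)/m_j$. The expectation of $p_j+q_j/R$ therefore grows in one step by at most the factor $\max(1,|z|^2/m_j)(1+C/R)$.

Let $\Gamma=\sum_{j_0\le j<j_1}\ln(|z|^2/m_j)$, which is of order $L^4$. By Markov's inequality, $p_{j_1}\le e^{\Gamma+L^3}K_{j_0}\tilde K_{j_0}$. By Eq. (S1), $|x_{j_1}|^2\ge e^{\Gamma-L^3}K_{j_0}$, and likewise for $\tilde x$. Hence

$$\|x-\lambda\tilde x\|_{j_1}^2=p_{j_1}/|\tilde x_{j_1}|^2\le e^{-cL^4}\|\lambda\tilde x\|^2_{j_1}.$$

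The difference $w=x-\lambda\tilde x$ also solves Eq. (5). The same expectation bound, applied to $|w_j|^2+\|w\|_j^2/R$, limits its growth up to $j_2$ to $e^{CL^2}$. Meanwhile $\|\tilde x\|_j$ increases. After $j_2$, both norms grow by the same factor, up to $1+o(1)$, by Eq. (S2). ∎

## SIII. Decorrelation along the circle

In this section and the next, $x$ denotes the modified chain. For a finite set $A$ of points, let $\mathcal E_A$ be the span of the vectors $(x_i(z))_{i\le j}$ with $z\in A$. Define a linear map $T$ on it by $Tx(z)=zx(z)$.

**Lemma S5.** Let $A,B$ be pairs of points at mutual distance at least $R^{3/4}$, and let $j_0\le j\le j_3$. Unit vectors in $\mathcal E_A$ and $\mathcal E_B$ have inner product at most $R^{-1/5}$ in modulus. For $v\in\mathcal E_{A\cup B}$, the last coordinate of $Tv$ obeys $|(Tv)_j|^2\lesssim R^{3/2}\Lambda^{1/2}\|v\|_j^2$.

*Proof.* For $v\in\mathcal E_{A\cup B}$, Eq. (5) reads $b_{i+1}v_{i+1}=(Tv)_i+G_i(v)$. The part of $v$ with indices up to $j_0$ lies in a fixed four-dimensional space. So $G$ acts as a Gaussian matrix of dimensions $O(\Lambda R)$, whose norm is $O(\sqrt{\Lambda R})$. With $\kappa=C\sqrt{\Lambda R}$, we get

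$$\|Tv\|_{j-1}\ge(R-\kappa)\|v\|_j .\tag{S6}$$

All four singular values of $T$ are therefore at least $R-\kappa$. Their product is $|\det T|\le(R+1)^4$, so each equals $R+O(\kappa)$. Subtracting the square of Eq. (S6) from $\|Tv\|_j^2$ proves the second claim.

It also follows that $T^\dagger-R^2T^{-1}=O(\kappa)$. In a Schur basis, $T^{-1}$ is upper triangular, so the off-diagonal entries of $T$ are $O(\kappa)$. Order the eigenvalues in $A$ first. Then $\mathcal E_A$ is the first coordinate plane. The space $\mathcal E_B$ is the graph, over the second plane, of the solution $U$ of $T_{11}U-UT_{22}=-T_{12}$. Hence $\|U\|\lesssim\kappa R^{-3/4}=o(R^{-1/5})$. ∎

Realize each column $g_{\cdot j}$ as the endpoint of a complex Brownian motion, so that $G_j(z)$ is the endpoint of a path. An *$A$-functional* is a sum $\Phi=\psi+\sum_j\varphi_j$ with the following properties:

- $\psi$ depends on the chain at the points of $A$.
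- $\varphi_j$ depends on that chain up to time $j$ and on the paths $G_j(z)$, $z\in A$.
- $|\psi|+\sum|\varphi_j|$ has moments polynomial in $R$. We denote its $L^2$ norm by $[\Phi]$.

**Lemma S6.** Up to a negligible term, $|\operatorname{Cov}(\Phi_A,\Phi_B)|\lesssim\varepsilon\,[\Phi_A][\Phi_B]$ in each of two cases:

(i) $A=\{z\}$, $B=\{z'\}$ and $\varepsilon=L^4/(1+d)$.

(ii) $A,B$ are as in Lemma S5, both functionals are $\mathcal F_{j_3}$-measurable, and $\varepsilon=R^{-1/5}$.

*Proof.* The future law of the chain on $A$ depends only on its own past. Given $\mathcal F_j$, the increment $\mathbb E_{j+1}\Phi_A-\mathbb E_j\Phi_A$ thus has two pieces. One is $\varphi_j-\mathbb E_j\varphi_j$. The other is a centered function $V$ of the values $x_{j+1}(z)$, $z\in A$. The second moments of all these pieces sum to $O([\Phi_A]^2)$.

Fix also $b=b_{j+1}$. By Gebelein's inequality [21], the correlation between functions of two jointly Gaussian families is at most their largest linear correlation. Here that is the largest inner product between unit vectors of $\mathcal E_A$ and $\mathcal E_B$. It is $O(\varepsilon)$ by Eq. (S5) or Lemma S5.

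It remains to bound the covariance through the common variable $b$, on which only $V$ depends. In orthonormal coordinates, the argument of $V$ is $(\mu+\xi)/b$ with $\xi$ standard Gaussian. In case (i), $|\mu|^2=a_j$. In case (ii), $|\mu|^2\lesssim R^{3/2}\Lambda^{1/2}$ by Lemma S5.

The $\chi^2$ divergence between these Gaussian laws at two allowed values $b,b'$ is $O(\ell_j^2(1+|\mu|^2)/j)=O(\varepsilon)$. Cauchy-Schwarz gives

$$(\mathbb E[V|b]-\mathbb E[V|b'])^2\le\chi^2\operatorname{Var}(V|b'),$$

so $\operatorname{Var}\mathbb E[V|b]\lesssim\varepsilon\operatorname{Var}V$.

Each piece for $A$ therefore has conditional correlation $O(\varepsilon)$ with each piece for $B$. Summing over $j$ by Cauchy-Schwarz proves the lemma. The exceptional event contributes negligibly by Burkholder's inequality and the moment assumption. ∎

## SIV. Proof of Proposition 1

The measure $|\nu|$ has density $O(\ell)$ with respect to arc length.

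**Step 1: reduction.** In the last step of Eq. (5), the term $zx_{N-1}$ can be dropped, since $a_{N-1}\to0$ as $N\to\infty$. By Lemma S4, passing to the modified chain changes $\ln|G_{N-1}|^2$ by $\ln|\lambda|^2$ and a negligible term. By Lemma S1, $\int\ln|\lambda|^2d\nu$ is negligible. With $\xi=\xi_{N-1}$, we obtain in $L^2$

$$S=\int\ln K_{N-1}\,d\nu+\int\ln|\xi|^2d\nu+o(1).$$

By Eq. (S2), the quantity $\ln[K_{N-1}/(K_{j_3}\Pi_{j_3,N-1})]$ has $L^2$ norm $O(\ell^C/\Lambda)$. By Lemma S6(i), its $\nu$-integral has variance $O(RL^4\ell^C/\Lambda^2)=o(R)$.

For any radial function $h$, the Laguerre expansion gives

$$\operatorname{Cov}\big(h(\xi(z)),h(\xi(z'))\,\big|\,\mathcal F_{N-1}\big)=\sum_{n\ge1}h_n^2|\rho_{N-1}|^{2n}=:C_h(|\rho_{N-1}|^2).$$

Choose $h=\ln(L^{-4}+|\xi|^2)$. The difference $h-\ln|\xi|^2$ has variance $O(L^{-4})$. By the same expansion and Eq. (S5), its $\nu$-integral has variance $O(R\ell^2/L)$. Therefore

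$$S-\mathbb ES=M+J+o_{L^2}(\sqrt R),\tag{S7}$$

where $M$ is the centered version of $\int\ln K_{j_3}d\nu$ and $J=\int h(\xi)\,d\nu$.

**Step 2: the martingale.** In each step, first run the Brownian motion and then reveal $b_{j+1}$. Let $M_z$ be the conditional expectation of $\ln(K_{j_3}(z)/K_{j_0}(z))$ along this filtration. This logarithm is $O(L^5)$ by Eqs. (S2) and (S5). Burkholder's inequality gives $\langle M_z\rangle=O(L^{10})$ in every $L^p$.

Consider $\mathbb E_j\ln K_{j_3}$ as a function of $(x_i)_{i\le j}$. It is plurisubharmonic and depends only on $|x_j|$ and $\|x\|_{j-1}$, so it increases in both. Multiplying the whole vector by $t\ge1$ adds $\ln t^2$. Multiplying $x_j$ alone by $t$ therefore adds between $0$ and $\ln t^2$.

Revealing $b_j$ thus changes $M_z$ by $O(\ell/R)$. The martingale $\int M_z\,d\nu$, whose total increment is $M$, has jumps $O(\ell^2)$.

Its predictable quadratic variation is $\langle M\rangle=\iint\Phi\,d\nu\,d\nu$, where $\Phi=\langle M_z,M_{z'}\rangle$ is a $\{z,z'\}$-functional. The Brownian part of $\Phi$ has total variation at most $\max_j|\rho_j|\,\langle M_z\rangle^{1/2}\langle M_{z'}\rangle^{1/2}$. The jump part is $O(\Lambda\ell^2/R)$. Hence

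$$[\Phi]\lesssim\Lambda^2/(1+d).\tag{S8}$$

For two pairs at mutual distance at least $R^{3/4}$, apply Lemma S6(ii). The other configurations occupy a fraction $O(R^{-1/4})$ of the relative rotations of the two pairs, and there we use Cauchy-Schwarz. It follows that

$$\operatorname{Var}\iint\Phi\,d\nu\,d\nu\lesssim R^{2-1/5}\Lambda^4\ell^6=o(R^2).\tag{S9}$$

Along a subsequence, $\langle M\rangle/R$ thus tends in probability to $v_1=\lim\operatorname{Var}M/R$. The jumps are $o(\sqrt R)$. By the martingale central limit theorem [22], $M/\sqrt R$ is asymptotically normal with variance $v_1$.

**Step 3: the last column.** Given $\mathcal F_{N-1}$, the variable $J$ is a centered smooth function of a Gaussian vector. By Eq. (S5) and Schur's test, the kernel $|\rho_{N-1}|$ has norm at most $L^4$ on $L^2(|\nu|)$. Exceptional pairs of points add only a negligible Hilbert-Schmidt term.

Since $|\nabla h|\lesssim L^2$ and $\|\operatorname{Hess}h\|\lesssim L^4$,

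$$|\nabla J|\lesssim L^5\sqrt R,\qquad\|\operatorname{Hess}J\|\lesssim L^8.\tag{S10}$$

Let $V_J$ be the conditional variance of $J$. Chatterjee's second-order Poincaré inequality [23] bounds the total variation distance between $J$ and a centered normal variable of variance $V_J$ by

$$C\sup|\nabla J|\,\sup\|\operatorname{Hess}J\|/V_J\lesssim L^{13}\sqrt R/V_J .$$

This tends to zero unless $V_J=o(R)$, in which case $J/\sqrt R$ is itself small. In either case,

$$\mathbb E_{N-1}e^{itJ/\sqrt R}=e^{-t^2V_J/2R}+o(1).\tag{S11}$$

Now $V_J=\iint C_h(|\rho_{N-1}|^2)\,d\nu\,d\nu$, and $0\le C_h'\le\sum nh_n^2=O(\ell)$. By Eq. (S3),

$$\rho_{N-1}=\pi_{j_3,N-1}\,\rho_{j_3}+O\big(L^4/(\Lambda+d)\big).$$

Dropping the error changes $V_J$ by $O(RL^8\ell^C/\Lambda)=o(R)$. The new integrand is an $\mathcal F_{j_3}$-measurable pair functional that obeys Eq. (S8), so Eq. (S9) applies to it. Along a further subsequence, $V_J/R$ tends in probability to $v_2=\lim\operatorname{Var}J/R$.

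By Eq. (S11), $(M+J)/\sqrt R$ is asymptotically normal with variance $v_1+v_2$. The variables $M$ and $J$ are orthogonal, so Eq. (S7) gives $v_1+v_2=v$ along every such subsequence. ∎

## SV. Proof of Proposition 2

We return to the original chain and put $f=b_Nx_N$. Orthonormalize the vectors $x(0)$ and $\partial_zx(0)$, taken up to index $N-1$. Let $g_1,g_2$ be the corresponding components of the last Gaussian column. Let $f^0$ be $f$ with $g_1$ set to zero.

By the Kac-Rice formula, the conditioned ensemble is the zero set of $f^0$, with weight proportional to

$$\frac{|\partial_zf^0(0)|^2}{K_{N-1}(0)}=\Big|\sqrt{y_{N-1}(0)}+\sqrt{W_{N-1}}\,g_2\Big|^2,\qquad W_j=\partial\bar\partial\ln K_j(z)\big|_{z=0},\tag{S12}$$

after a phase rotation of $g_2$.

**Step 1: the weight.** Equation (5) and its derivative at $0$ give

$$W_{j+1}=BW_j+\frac B\Sigma\Big|\sqrt{y_j(0)}+\sqrt{W_j}\,\zeta\Big|^2,\qquad y_{j+1}(0)=1-B.$$

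Here $\Sigma=b_{j+1}^2+|\xi_j(0)|^2$ and $B=b_{j+1}^2/\Sigma$ are independent Gamma and Beta variables, and $\zeta$ is an independent standard complex Gaussian. Thus

$$\mathbb E_jW_{j+1}=W_j+\frac{y_j(0)}{\theta j+\theta+1},\qquad \mathbb Ey_j(0)=\frac1{\theta j+1},$$

and $\mathbb EW_j\to1/\theta$.

The conditional variance of $W_{j+1}$ is $O((1+W_j)^2/j^2)$. Summing gives $\mathbb E_j(W_{N-1}-W_j)^2\lesssim(1+W_j)^2/j$, so $W_j$ converges in $L^1$. The weight (S12) is therefore uniformly integrable and equals $W_{j_0}|g_2|^2+o(1)$ in $L^1$. In particular, it preserves convergence in probability.

The variable $W_{j_0}$ is independent of $(M,J)$, which are built from the modified chain. Also, $J$ is even in the last column, so its derivatives in $g_2$ have conditional mean zero. Two applications of the Gaussian Poincaré inequality and Eq. (S10) show that averaging $J$ over $g_2$ changes it by $O(L^8)$ in $L^2$. Hence the weight does not alter the limit law of the zero count of $f$. It remains to compare $f$ with $f^0$.

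**Step 2: the overlap with the origin.** Put $D_j=1-|\rho_j(z,0)|^2$. We claim that

$$\mathbb E[-\ln D_{N-1}]\lesssim L^5/R^2.\tag{S13}$$

By Eq. (S1), only the last $R$ terms of $K_{j_1}(z,0)$ matter. They equal $(zx_i(z)+G_i(z))\overline{G_i(0)}/b_{i+1}^2$. Azuma's inequality for the first part and absolute values for the second give $|\rho_{j_1}(z,0)|\lesssim\ell^2/R$. The Gram determinant of $x(z),x(0)$ is at least $|z|^2/b_1^2$, so $\ln D_{j_1}$ has polynomial moments. Therefore $\mathbb E[-\ln D_{j_1}]\lesssim\ell^4/R^2$.

One step multiplies $K_j(0)$, $K_j(z)$ and the Gram determinant by

$$1+|X_1|^2,\qquad 1+|X_z|^2,\qquad 1+|X_1|^2+|X_2|^2,$$

respectively. Up to phases, $bX_1=\zeta_1$, $bX_z=\sqrt{a_j}+\xi_j(z)$ and $bX_2=\sqrt{a_j/D_j}+\zeta_2$, with $\zeta_1,\zeta_2$ independent standard complex Gaussians.

By subharmonicity, replacing $X_2$ by $X'=(\sqrt{a_j}+\zeta_2)/b$ lowers the expected logarithm of the third factor. Since $X'$ has the law of $X_z$,

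$$\mathbb E_j\ln\frac{D_j}{D_{j+1}}\le\mathbb E_j\ln\frac{(1+|X_1|^2)(1+|X'|^2)}{1+|X_1|^2+|X'|^2}\le\mathbb E_j|X_1X'|^2\lesssim\frac{1+a_j}{j^2}.$$

Summing over $j\ge j_1$ with Lemmas S2–S4 proves Eq. (S13).

**Step 3: setting $g_1=0$.** Let $\nu'$ be the measure (8) with radii $(R-\delta,R)$ or $(R,R+\delta)$, where $\delta=R^{-3/5}$. Write $\varrho=\rho_{N-1}(z,0)$ and $D=D_{N-1}$.

Both $f$ and $f^0$ have the form $\sqrt{K_{N-1}D}\,(\zeta+\tau)$. The standard Gaussian field $\zeta(z)$ is the same for both and is independent of $g_1$. In both cases the shift satisfies

$$|\tau|^2\le2\big(|g_1\varrho|^2+a_{N-1}\big)/D .$$

The term $a_{N-1}$ vanishes as $N\to\infty$. Given $\mathcal F_{N-1}$ and $g_1$, the variable $\psi=\ln|\zeta+\tau|^2-\ln|\zeta|^2$ has mean $O(\ln(1+|\tau|^2))$ and variance $O(\min(1,|\tau|^{3/2}))$.

By Eq. (S13), the conditional means contribute $O(L^5/(R\delta))=o(1)$ to $\int\psi\,d\nu'$ in $L^1$. So does the set where $|\varrho|>1/2$.

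Outside that set, the correlation of $\zeta$ is $O(|\rho_{N-1}(z,z')|+|\varrho(z)\varrho(z')|)$. With probability tending to one, this kernel has norm $O(L^4/\delta)$ on $L^2(|\nu'|)$. By Gebelein's inequality, the conditional variance of the remaining integral is, in probability, at most of order

$$\frac{L^4}\delta\cdot\frac R\delta\Big(\frac{L^5}{R^2}\Big)^{3/4}\le L^8R^{7/10}=o(R).$$

The $\nu'$-smoothed counts of $f$ and $f^0$ thus differ by $o(\sqrt R)$ in probability.

The two smoothed counts of $f^0$ enclose its sharp count. Those of $f$ differ from its sharp count by $O(R\delta)=o(\sqrt R)$ in $L^1$, by the density in Eq. (2). The sharp counts of $f$ and $f^0$ therefore differ by $o(\sqrt R)$ in probability. Together with Step 1, this proves the proposition. ∎

## References

[1] R. Grobe, F. Haake, and H.-J. Sommers, Phys. Rev. Lett. **61**, 1899 (1988).

[2] R. Hamazaki, K. Kawabata, N. Kura, and M. Ueda, Phys. Rev. Res. **2**, 023286 (2020).

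[3] S. Rout and U. T. Bhosale, arXiv:2611.40465.

[4] E. Kostlan, Linear Algebra Appl. **162–164**, 385 (1992).

[5] B. Lacroix-A-Chez-Toine *et al.*, arXiv:1904.01813; B. Lacroix-A-Chez-Toine, arXiv:1906.09200.

[6] M. Fenzl and G. Lambert, arXiv:2003.07776.

[7] G. Cipolloni, L. Erdős, and O. Kolupaiev, arXiv:2612.33225.

[8] Z. Xiao, Z. Chen, and S. Ryu, arXiv:2609.00164.

[9] K. Kawabata, arXiv:2609.35230.

[10] Z. Chen, Z. Xiao, Y. Liu, and S. Ryu, arXiv:2609.00162.

[11] G. Akemann, Y. V. Fyodorov, and D. V. Savin, arXiv:2511.21643.

[12] M. L. Mehta, *Random Matrices* (Elsevier, 2004).

[13] M. Krishnapur and B. Virág, arXiv:1112.2457.

[14] A. P. Polychronakos, J. High Energy Phys. 04 (2001) 011.

[15] P. Etingof and V. Ginzburg, Invent. Math. **147**, 243 (2002).

[16] G. J. Heckman, in *Harmonic Analysis on Reductive Groups* (Birkhäuser, 1991), p. 181.

[17] J. B. French, P. A. Mello, and A. Pandey, Ann. Phys. **113**, 277 (1978).

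[18] A. Borodin and C. D. Sinclair, Commun. Math. Phys. **291**, 177 (2009); G. Akemann, M. Kieburg, A. Mielke, and T. Prosen, Phys. Rev. Lett. **123**, 254101 (2019).

[19] G. Akemann and Z. Burda, J. Phys. A **45**, 465201 (2012).

[20] G. Cipolloni, L. Erdős, and D. Schröder, Commun. Pure Appl. Math. **76**, 946 (2023).

[21] H. Gebelein, Z. Angew. Math. Mech. **21**, 364 (1941); A. N. Kolmogorov and Yu. A. Rozanov, Theory Probab. Appl. **5**, 204 (1960).

[22] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes* (Springer, 2003), Chap. VIII.

[23] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009), Theorem 2.2.
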